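\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\comb}{\mathbb{K}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\diam}{diam}

\title{Dimension and Tree Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq2$. Every tree that has a Lipschitz embedding into $\Z^d$ also has
one into the open set of site percolation on $\Z^d$, at any parameter $p>0$.
The same holds for graphs of bounded treewidth, for planar graphs when
$d\geq3$, and in general whenever the given embedding has Assouad--Nagata
dimension less than $d$. The graph may occupy every site of the lattice. The
proof opens holes in the image of the embedding at infinitely many scales,
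while keeping the stretch and the overlap bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let each vertex of a graph $H$ be \df{open} with probability $p$ and
\df{closed} otherwise, independently of the others. Which graphs can be found
among the open vertices? Call an injection from the vertices of $G$ to those
of $H$ an \df{embedding} if it takes edges to edges. Let $p_c(G,H)$ be the
infimum of the parameters $p$ for which, with positive probability, some
embedding uses only open vertices. Holroyd and Martin \cite{HM} asked when
$p_c(G,H)<1$. As in their work, our host is the spread-out lattice
$\Z^d_{[M]}$, in which distinct sites $x,y$ are adjacent if
$\|x-y\|_\infty\leq M$. An embedding in this lattice is an $M$-Lipschitz
injection into $\Z^d$. All graphs will be countable.

A graph can embed in the open set only if it embeds in the whole lattice. That
is a deterministic matter, studied for example in \cite{BY,KL}. The
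probabilistic question is whether the closed sites add an obstruction of their
own. They do not when there is a dimension to spare, because
$p_c(\Z^{d-1},\Z^d_{[2]})<1$ \cite{DDGHS}. They do when $G=\Z^d$: Grimmett and
Holroyd \cite{GH} proved that $p_c(\Z^d,\Z^d_{[M]})=1$ for every $M$.

We know of two positive results for objects that fill space. Holroyd and
Martin showed that $p_c(\comb^d,\Z^d_{[2]})<1$, where the comb $\comb^d$ is
the product of $\Z^{d-2}$ with the spanning tree $\comb^2$ of $\Z^2$ formed by
the horizontal lines and one vertical line. Basu, Sidoravicius and Sly
\cite{BSS} showed that an i.i.d.\ Bernoulli field on $\Z^2$ has a Lipschitz
embedding into an independent copy. The first result uses the flat fins of the
comb, and the second uses the randomness of the object to be embedded. We show
that for large classes of graphs no special structure is needed.

\begin{theorem}[Tree percolation]\label{trees}
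Let $d\geq2$, $M\geq1$ and $p>0$. There exists $M'$ such that, almost surely,
every tree that embeds in $\Z^d_{[M]}$ embeds in the open set of
$\Z^d_{[M']}$.
\end{theorem}

For instance, one percolation configuration contains Lipschitz copies of all
the spanning trees of $\Z^d$.

The relevant difference between a tree and $\Z^d$ is one of dimension. Given a
colouring of a metric space, an \df{$s$-cluster} is a maximal set of points of
one colour that is connected by steps of length at most $s$. The space has
(Assouad--Nagata) \df{dimension at most $n$ with constant $D$} if, for every
$s>0$, it has a colouring with $n+1$ colours whose $s$-clusters have diameter
at most $Ds$. The dimension of $\R^d$ is $d$; see \cite{LS} for background.
For a map $f$ from the vertex set $V$ of a graph to $\R^d$, let
\[
\rho_f(x,y):=\inf\bigl\{\diam f(\gamma):
\gamma\text{ is a path from $x$ to $y$}\bigr\},
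\]
where diameters are Euclidean and $\inf\emptyset=\infty$. The \df{dimension of
an embedding} $f$ is the dimension of $(V,\rho_f)$. Pulling back colourings of
$\R^d$ shows that it is never more than $d$. Our main result says that closed
sites are harmless unless this maximum is attained.

\begin{theorem}[Dimension criterion]\label{main}
Let $d\geq2$, $M,D\geq1$ and $p>0$. There exists $M'$ for which the following
holds almost surely. Every graph that has an embedding in $\Z^d_{[M]}$ of
dimension at most $d-1$ with constant $D$ embeds in the open set of
$\Z^d_{[M']}$.
\end{theorem}

\begin{corollary}\label{classes}
Let $d\geq2$, and suppose that $G$ embeds in $\Z^d_{[M]}$ for some $M$. Then
$p_c(G,\Z^d_{[M']})\to0$ as $M'\to\infty$ in each of the following cases.
\begin{enumerate}
\item[(i)] Some finite planar graph is not a minor of $G$.
\item[(ii)] $G$ is planar and $d\geq3$.
\item[(iii)] $G=T\times\Z^{d-2}$, where $T$ is a tree that embeds in
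$\Z^2_{[M]}$.
\item[(iv)] The graph metric of $G$ has dimension less than $d$, and for some
$c>0$ every ball of radius $r\geq1$ has at least $cr^d$ vertices.
\end{enumerate}
\end{corollary}

Together with \cite{GH}, part (i) settles the matter for minor-closed classes
when $d=2$. Lipschitz embeddability in the lattice implies Lipschitz
embeddability in percolation throughout such a class if and only if the class
does not contain $\Z^2$. Part (ii) fails for $d=2$, again by \cite{GH}. Part
(iii) includes the comb in every dimension, although our constant $M'$ is
large and we do not recover the value $2$ of \cite{HM}. We do not claim that
the condition of Theorem~\ref{main} is necessary in general. We also leave
open whether (ii) extends to all proper minor-closed classes.

The proof has a geometric part and a probabilistic part, which are linked by
the following notion. The \df{cube} of centre $a$ and \df{radius} $r$ is
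$Q(a,r):=a+(-r,r)^d$. Let
\[
r_k:=2^{k^4},\qquad R_k:=2^{k^3}r_k .
\]
Call $S\subseteq\R^d$ \df{$k_0$-perforated} if, for each $k\geq k_0$, every
cube of radius $R_k$ contains a cube of radius $r_k$ that is disjoint from
$S$. The holes are sparse, so a perforated set can still have positive density.

Our first tool is deterministic, and contains the main new ideas. We write
$|\cdot|$ for the Euclidean norm.

\begin{theorem}[Perforation]\label{perf}
Given $d\geq2$, $M$ and $D$, there exist $L$ and $k_0$ with the following
property. If $G$ has an embedding in $\Z^d_{[M]}$ of dimension at most $d-1$
with constant $D$, then there is a map $F:V\to\R^d$ such that $F(V)$ is
$k_0$-perforated, $|F(x)-F(y)|\leq L$ for every edge $xy$, and every cube of
radius $1$ contains the images of at most $L$ vertices.
\end{theorem}

The second tool moves the holes onto the closed sites. It is a multiscale
statement of a familiar kind; compare the deformations used in \cite{BSS}.

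\begin{theorem}[Avoidance]\label{avoid}
Given $d$ and $k_0$, there exists $q_0>0$ such that the following holds almost
surely if sites of $\Z^d$ are closed independently with probability at most
$q_0$. For every $k_0$-perforated set $S$ there is a $2$-bi-Lipschitz map
$\Psi:\R^d\to\R^d$ such that $\Psi(S)$ is at distance at least $1$ from all
closed sites. Here distances are measured in the $\infty$-norm.
\end{theorem}

\section{Outline of Proof}\label{outline}

Theorem~\ref{main} follows from the two tools by a block argument, so we
concentrate on Theorem~\ref{perf}. One can make a hole in the comb by bending
two neighbouring fins apart. A general tree offers no such straight slit. Its
branches may interlock at every scale, so that parts moving in different
directions have to pass over one another. We need to keep track of this
overlap.

Divide the given embedding by $M\sqrt d$, and call the result $f$. For some
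$m=m(d,M)$ it has the following properties, which pass to subgraphs.
\begin{subequations}
\begin{align}
&|f(x)-f(y)|\leq1\text{ for every edge }xy.\label{f1}\\
&\text{Each cube of radius $1$ contains the images of at most $m$ vertices.}
\label{f2}\\
&\text{For each $s>0$ there is a colouring $V\to\{1,\dots,d\}$ such that}
\label{f3}\\
&\qquad\diam f(A)\leq Ds\text{ for every $s$-cluster $A$ of $(V,\rho_f)$.}
\nonumber
\end{align}
\end{subequations}
Until the end of Section~\ref{sec:perf} we assume that $G$ is finite.
Constants may depend on $d$, $m$ and $D$, but not otherwise on $G$ or $f$.

An affine map has \df{distortion} at most $K$ if it is $K$-bi-Lipschitz. We
say that $F:V\to\R^d$ has $n$ \df{sheets} of distortion $K$ over a set
$\Omega\subseteq\R^d$ if $F^{-1}(\Omega)$ can be partitioned into sets
$V_1,\dots,V_n$, possibly empty, such that no edge joins two different sets,
and $F=T_i\circ f$ on $V_i$ for some affine map $T_i$ of distortion at most
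$K$. Since no edges join them, different sheets can be deformed independently.

The hypothesis on dimension is used only to open a single hole. Write
$\theta Q$ for the cube concentric with $Q$ and $\theta$ times as large.

\begin{lemma}[Opening a hole]\label{open}
There is a constant $N_0$ such that for every $\eta\in(0,1)$ there exist
$K_*,J\geq1$ with the following property. Let $h$ be the composition of $f$
with an isometry of $\R^d$, and let $Q$ be a cube of radius at least $J$. Then
there is a map $h':V\to\R^d$ such that:
\begin{enumerate}
\item[(a)] $h'=h$ off $h^{-1}(Q)$, and $h'$ sends $h^{-1}(Q)$ into
$Q\setminus(1-\eta)Q$;
\item[(b)] $|h'(x)-h'(y)|\leq K_*$ for every edge $xy$;
\item[(c)] $h^{-1}(Q)$ is a union of $J$ sets, on each of which $h'$ is the
composition of $f$ with an affine map of distortion at most $K_*$;
\item[(d)] there are $J$ hyperplanes such that $h'$ has $N_0$ sheets of
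distortion $K_*$ over every cube in $Q$ that is at distance at least $J$ from
all of them.
\end{enumerate}
\end{lemma}

It is essential that $N_0$ does not depend on $\eta$.

We will open the large holes first. Smaller holes are needed everywhere,
including in the regions already altered. Simply iterating the lemma over $j$
scales would give distortion $K_*^j$ and $N_0^j$ sheets, so both quantities
must be reset at each scale.

The distortion is the easier of the two. An affine map can be changed into an
isometry on a small cube by varying its linear part slowly, through many
nested cubes. This increases the largest distortion by a factor as close to
$1$ as we wish. It is the reason for the large ratio $R_k/r_k$.

To reset the number of sheets we open many more holes than are required. We
apply Lemma~\ref{open} to each sheet in \emph{every} cube of a Whitney
decomposition of the region being altered. This confines the sheet to a thin
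neighbourhood of the faces of those cubes. Different sheets are given shifted
decompositions, so that at most $d$ of the neighbourhoods meet at any point.
The result has at most $dN_0$ sheets, \emph{however many there were before}.
At the boundary of the region the sheets must return to their old positions,
and there the count fails. But the Whitney cubes shrink to bounded size near
the boundary, so the failure is confined to a layer of bounded thickness,
which later steps can avoid.

We prove Lemma~\ref{open} in Section~\ref{sec:open} and carry out the two
resets in Section~\ref{sec:ops}. They are iterated in Section~\ref{sec:perf}
to give Theorem~\ref{perf}. Section~\ref{sec:embed} deduces the results on
embeddings. The proof of Theorem~\ref{avoid}, which is independent of the
rest, is in Section~\ref{sec:avoid}.

\section{Opening a hole}\label{sec:open}

Lemma~\ref{open} is a quantitative form of the classical fact that a map into
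$\R^d$ from a space of dimension less than $d$ can be perturbed to miss a
given point \cite{HW}. The additional feature is that the perturbation is
made from boundedly many affine maps.

Triangulate $\R^d$ by the simplices
\[
z+\{y:1\geq y_{\pi(1)}\geq\dots\geq y_{\pi(d)}\geq0\},
\]
where $z\in\Z^d$ and $\pi$ is a permutation. For $v\in\Z^d$ let $\beta_v$ be
the function that is affine on each simplex, equals $1$ at $v$, and vanishes
at the other sites. It vanishes outside $Q(v,1)$, and on each simplex its
gradient has entries in $\{0,\pm1\}$. Also $\sum_v\beta_v(y)=1$ and
$\sum_v\beta_v(y)v=y$.

\begin{proof}[Proof of Lemma~\ref{open}]
Let
\[
D':=4\sqrt d\,D,\qquad t:=\lceil D'\rceil+2,\qquad n:=3t+2 .
\]
Taking $J\geq n$ and translating, we may assume that $Q=Q(0,ns)$ with
$s\geq1$. Put $g:=h/s$ and $Q_0:=Q(0,n)$. Under $g$, edges have length at most
$1/s\leq1$. Colour $V$ as in \eqref{f3}, at scale $4\sqrt d\,s$. The image of
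each cluster under $g$ has diameter at most $D'$. Call a cluster of colour $i$
\df{active} if it contains a vertex $y$ with
\[
|g_i(y)|\leq1\quad\text{and}\quad\|g(y)\|_\infty\leq t+1 .
\]
We will push the active clusters of colour $i$ in the $i$th coordinate
direction.

If $g(x)\in v+[-2,2]^d$, let $C_v(x)$ be the component of $x$ in the subgraph
induced on $g^{-1}(v+[-2,2]^d)$. Any two of its vertices are at
$\rho_f$-distance at most $4\sqrt d\,s$, so it meets at most one cluster of
each colour. Let $\sigma_v(x)\in\{0,1\}^d$ have $i$th entry $1$ precisely when
$C_v(x)$ meets an active cluster of colour $i$. Define
\begin{equation}\label{push}
g'(x):=g(x)+t\sum_v\beta_v(g(x))\,\sigma_v(x),
\end{equation}
where the sum is over those $v$ with $\beta_v(g(x))>0$.

If $\sigma_v(x)\neq0$ then $\|v\|_\infty\leq t+1+D'+2\leq2t+1$. Hence
$g'(x)\neq g(x)$ only if $\|g(x)\|_\infty<2t+2$, and in that case
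$g'(x)\in Q_0$. Thus $g'=g$ off $g^{-1}(Q_0)$, and $g'$ sends $g^{-1}(Q_0)$
into $Q_0$.

We claim that $g'$ misses $Q(0,1)$. Suppose that $g'(x)\in Q(0,1)$, so that
$\|g(x)\|_\infty\leq t+1$. Let $i$ be the colour of $x$. Every $C_v(x)$
contains $x$, so the $i$th entry of $\sigma_v(x)$ is $1$ if and only if the
cluster of $x$ is active. If it is active then
\[
g'_i(x)=g_i(x)+t\geq-1-D'+t\geq1 .
\]
If it is not, then $g'_i(x)=g_i(x)$ and $|g_i(x)|>1$. Both cases give a
contradiction.

Now let $xy$ be an edge. If $\beta_v$ is positive at $g(x)$ or at $g(y)$, then
both points lie in $v+[-2,2]^d$. Therefore $C_v(x)=C_v(y)$ and
$\sigma_v(x)=\sigma_v(y)$. It follows from \eqref{push} that
$|g'(x)-g'(y)|\leq C/s$ for a constant $C$.

A \df{type} is a pair $\tau=(\Delta,\sigma)$, where $\Delta$ is a $d$-simplex
in the closure of $Q_0$ and $\sigma$ assigns an element $\sigma_v$ of
$\{0,1\}^d$ to each vertex $v$ of $\Delta$. Let $N_0$ be the number of types.
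Let $T_\tau$ be the affine map taking each vertex $v$ of $\Delta$ to
$v+t\sigma_v$. Its linear part is $I+tB$ for an integer matrix $B$. The
determinant is therefore congruent to $1$ modulo $t$, and $T_\tau$ is
invertible. Give each $x\in g^{-1}(Q_0)$ a type $\tau$ by choosing
$\Delta\ni g(x)$ and taking $\sigma_v=\sigma_v(x)$. Then
$g'(x)=T_\tau(g(x))$. Moreover, if $g(x)$ is at distance more than $1/s$ from
$\partial\Delta$, then all neighbours of $x$ have the same type as $x$.

It remains to enlarge the hole. Fix a homeomorphism $\Theta$ of $\R^d$ that is
the identity outside $Q_0$, maps $Q(0,1)$ onto $(1-\eta)Q_0$, and is affine on
each simplex of some finite triangulation of the closure of $Q_0$. (Use a
dilation on the inner cube, and triangulate the two cubical shells in the same
way.) Set $h':=s\,\Theta\circ g'$. Then (a), (b) and (c) hold for suitable
$K_*$ and $J$, since there are finitely many types and $\Theta$ has finitely
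many pieces.

For (d), take finitely many hyperplanes that cover the images under $s\Theta$
of the facets of the pieces of $\Theta$, and of the sets
$T_\tau(\partial\Delta)$ for all types $\tau=(\Delta,\sigma)$. Their number
does not depend on $s$. Let $B\subseteq Q$ be a cube at distance at least $J$
from them. Then $(s\Theta)^{-1}$ is affine on $B$. Suppose that $h'(x)\in B$
and that $x$ has type $(\Delta,\sigma)$. The maps $\Theta\circ T_\tau$ are
Lipschitz, so if $J$ is large enough then $g(x)$ is at distance more than
$1/s$ from $\partial\Delta$. Hence the partition of $(h')^{-1}(B)$ by type
gives $N_0$ sheets.
\end{proof}

\section{Operations on sheets}\label{sec:ops}

Fix
\[
N:=dN_0,\qquad\lambda:=N+1,\qquad\eta:=\frac1{8N\lambda},
\]
and let $K_*$ and $J$ be given by Lemma~\ref{open} for this $\eta$. Let $L$ be
a constant large enough for the proofs of the two lemmas below. No other
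constant in those proofs depends on $L$.

Call $F:V\to\R^d$ \df{$(K,r)$-good} if it has the following properties.
\begin{subequations}
\begin{align}
&|F(x)-F(y)|\leq L\text{ for every edge }xy.\label{g1}\\
&\text{Each cube of radius $1$ contains the images of at most $L$ vertices.}
\label{g2}\\
&\text{Each cube of radius $\rho\in[L,r]$ contains a cube of radius $\rho/L$}
\label{g3}\\
&\qquad\text{over which $F$ has $N$ sheets of distortion $K$.}\nonumber
\end{align}
\end{subequations}
The map $f$ is $(K,r)$-good for all $K\geq1$ and all $r$. To verify \eqref{g3}
we will use the following consequence of a comparison of volumes.
\begin{equation}\label{planes}
\parbox{0.85\textwidth}{For each $n$ there is $c>0$ such that every cube of
radius $\rho$ contains a cube of radius $c\rho$ at distance at least $c\rho$
from any $n$ given hyperplanes.}
\end{equation}

An \df{operation} in a cube $\Omega$ replaces $F$ with a map $F'$ that agrees
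with $F$ off $F^{-1}(\Omega)$ and sends $F^{-1}(\Omega)$ into $\Omega$. Both
of our operations take place in $\Omega=Q(a,\ell)$, under the following
assumptions.
\begin{equation}\label{setting}
\parbox{0.85\textwidth}{$L\leq r\leq\ell/2$ and $K_*\leq K\leq2K_*$. The map
$F$ is $(K,r)$-good, and has $N$ sheets $V_1,\dots,V_N$ over $Q(a,2\ell)$,
with affine maps $T_1,\dots,T_N$.}
\end{equation}
To show that $F'$ is again $(K,r)$-good, it is enough to consider edges with
an end in $F^{-1}(\Omega)$, and cubes that meet $\Omega$. By \eqref{g1}, each
such edge lies within one sheet. Each such cube of radius at most $r$ lies in
$Q(a,2\ell)$.

\begin{lemma}[Straightening]\label{straight}
There is a constant $C_0$ with the following property. Assume \eqref{setting},
and let $0<\epsilon\leq1$. Suppose that each $T_i$ has distortion at most
$K/(1+\epsilon)$, and let $A_i$ be its linear part. Let $E_i$ be matrices of
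norm at most $\epsilon/C_0$. Then some operation in $\Omega$ gives a
$(K,r)$-good map that has $N$ sheets over $Q(a,\ell/4)$, with linear parts
$(I+E_i)A_i$.
\end{lemma}

\begin{proof}
Consider the map
\[
y\longmapsto y+\sum_{v\in\{-1,0,1\}^d}\beta_v(y)\,E_iv .
\]
It equals $I+E_i$ on $Q(0,1)$, and is the identity outside $Q(0,2)$. For large
$C_0$ it differs from the identity by an $\epsilon/2$-Lipschitz map, so it is
a $(1+\epsilon)$-bi-Lipschitz homeomorphism, and the image of $Q(0,1)$
contains $Q(0,1/2)$. Let $\Phi_i$ be its conjugate by the dilation and
translation that take $Q(0,2)$ to $\Omega$. Put $F':=\Phi_i\circ F$ on $V_i$
for each $i$, and $F':=F$ elsewhere. This is an operation in $\Omega$, and it
has the stated sheets over $Q(a,\ell/4)$.

On $V_i$, the map $F'$ is the composition of $f$ with the $K$-bi-Lipschitz map
$\Phi_i\circ T_i$. So \eqref{g1} and \eqref{g2} follow from \eqref{f1} and
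\eqref{f2}. There is a bounded number of hyperplanes such that every
$\Phi_i^{-1}$ is affine on each cube that misses them. Over such a cube in
$Q(a,2\ell)$, the map $F'$ has $N$ sheets of distortion $K$. Thus \eqref{g3}
follows from \eqref{planes}.
\end{proof}

The next lemma is the key step. Shifted grids are a standard device in
dimension theory (see e.g.\ \cite{Ostrand}). Here they serve to recover the
factor $N_0$ that is lost in Lemma~\ref{open}.

\begin{lemma}[Separating the sheets]\label{separate}
Assume \eqref{setting}, and suppose that all the $T_i$ are isometries. Then
some operation in $\Omega$ gives a $(K,r)$-good map whose image misses a cube
of radius $\ell/(16N\lambda)$ in $\Omega$.
\end{lemma}

\begin{proof}
For $1\leq i\leq N$ and $j\in\Z$, consider the hyperplanes on which some
coordinate takes a value in $\lambda^j(\Z+i/N)$. They divide space into open
cubes of side $\lambda^j$. We refer to these as the hyperplanes and cubes of
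\df{grid} $i$ and \df{level} $j$. Since $\lambda\equiv1\pmod N$, a hyperplane
of level $j+1$ is also one of level $j$ in the same grid. So two cubes of one
grid are either nested or disjoint.

Let $\delta(y)$ be the $\infty$-distance from $y$ to the complement of
$\Omega$, and fix $j_0$ with $\lambda^{j_0}\geq2J$. Among the cubes of grid
$i$, consider those whose level $j$ is at least $j_0$ and on which
$\delta\geq\lambda^j$. Let $\cW_i$ be the set of maximal such cubes. They are
disjoint subsets of $\Omega$, and their closures cover
$\{\delta\geq2\lambda^{j_0}\}$. By maximality, if $y$ is in the closure of a
cube of $\cW_i$ of level $j$, then
\begin{equation}\label{whitney}
\lambda^j\leq\delta(y)<2\lambda^{j+1}.
\end{equation}

Let $h_i:=T_i\circ f$, defined on all of $V$. For each $Q\in\cW_i$, apply
Lemma~\ref{open} to $h_i$ and $Q$ to obtain a map $h_{i,Q}$. Define
\[
F'(x):=h_{i,Q}(x)\qquad\text{if $x\in V_i$ and $F(x)\in Q\in\cW_i$,}
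\]
and $F'(x):=F(x)$ for all other $x$. This is an operation in $\Omega$.

On $V_i$ we have $F'=h_i+\sum_{Q\in\cW_i}(h_{i,Q}-h_i)$, and at each vertex at
most one term of the sum is nonzero. So an edge within $V_i$ has length at
most $1+2(K_*+1)$, which gives \eqref{g1}. A cube of radius $1$ meets
boundedly many cubes of each $\cW_i$. So \eqref{g2} follows from \eqref{f2}
and Lemma~\ref{open}(a),(c).

Say that $i$ is \df{present} at $y$ if $y$ lies in none of the cubes
$(1-\eta)Q$ with $Q\in\cW_i$. If $i$ is not present at $y$, then $F'$ sends no
vertex of $V_i$ to $y$. Let $t\geq2\lambda^{j_0}$, and let $j$ be the least
integer with $\lambda^j>t/(2\lambda)$. We claim that
\begin{equation}\label{present}
\parbox{0.85\textwidth}{if $t\leq\delta(y)\leq2t$ and $i$ is present at $y$,
then some coordinate of $y$ is at distance less than $\lambda^j/(4N)$ from
$\lambda^j(\Z+i/N)$.}
\end{equation}
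Indeed, $y$ lies in the closure of some $Q\in\cW_i$, of level $j'$ say. By
\eqref{whitney} we have $j'\geq j$ and $\lambda^{j'}\leq2t<4\lambda^{j+1}$.
The distance from $y$ to some face of $Q$ is at most
\[
\eta\lambda^{j'}/2<2\eta\lambda^{j+1}=\lambda^j/(4N),
\]
and this face lies in a hyperplane of grid $i$ and level $j$.

The sets $\lambda^j(\Z+i/N)$ for different $i$ are at least $\lambda^j/N$
apart. So in \eqref{present} each coordinate can serve at most one $i$. Taking
$t=\delta(y)$, we conclude that
\begin{equation}\label{atmostd}
\text{at most $d$ indices are present at any $y$ with }
\delta(y)\geq2\lambda^{j_0}.
\end{equation}

We can now check \eqref{g3}. Consider a cube of radius $\rho\in[L,r]$ that
meets $\Omega$. By \eqref{planes} it contains a cube $B_1$ of radius
$c_1\rho$, at distance at least $c_1\rho$ from the hyperplanes bounding
$\Omega$. If $B_1$ lies outside $\Omega$, then the original $N$ sheets over it
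are unchanged, and we are done. Otherwise
$\delta\geq c_1\rho\geq2\lambda^{j_0}$ on $B_1$, provided $L$ is large. By
\eqref{whitney}, the cubes $Q\in\cW_i$ that meet $B_1$ have side more than
$c_1\rho/(2\lambda)$, so there are boundedly many of them. For each such $i$
and $Q$, take the $J$ hyperplanes of Lemma~\ref{open}(d), and the hyperplanes
bounding $Q$ and $(1-\eta)Q$. By \eqref{planes}, there is a cube
$B_2\subseteq B_1$ of radius $c_2\rho\geq\rho/L$ at distance at least
$c_2\rho\geq J$ from all of these.

For each $i$, the cube $B_2$ lies in a single $Q\in\cW_i$, and $i$ is present
either throughout $B_2$ or nowhere in it. In the first case $V_i$ contributes
$N_0$ sheets of distortion $K_*$ over $B_2$, by Lemma~\ref{open}(d). In the
second it contributes none. No edge joins different sets $V_i$, so
\eqref{atmostd} shows that $F'$ has $dN_0=N$ sheets of distortion $K_*\leq K$
over $B_2$.

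Finally, take $t=\ell/2$ in \eqref{present}, which then applies throughout
$Q(a,\ell/2)$. Here $\ell/(4\lambda)<\lambda^j\leq\ell/4$. So $Q(a,\ell/2)$
contains a cell of the lattice $(\lambda^j/N)\Z^d$. No index is present in the
concentric cube of radius $\lambda^j/(4N)$, and this radius exceeds
$\ell/(16N\lambda)$.
\end{proof}

\section{Perforation}\label{sec:perf}

\begin{proof}[Proof of Theorem~\ref{perf}]
Let $k_0\geq3$ be a large constant, and fix $k_1\geq k_0$. Put
\[
K_k:=K_*\prod_{j=k}^{k_1}(1+j^{-2}),\qquad k_0\leq k\leq k_1+1,
\]
so that $K_*\leq K_k\leq2K_*$. Starting from $F=f$, we perform stages
$k=k_1,k_1-1,\dots,k_0$, in that order. Stage $k$ turns a
$(K_{k+1},r_{k+1})$-good map into a $(K_k,r_k)$-good one, as follows.

Call the cubes of radius $R_k/4$ with centres in $(R_k/2)\Z^d$ \df{tiles}. We
leave alone the tile centred at $0$, and the tiles that contain no image
points. Finitely many tiles remain. Since $L\leq R_k/4\leq r_{k+1}$, property
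\eqref{g3} provides in each of them a cube $Q(a,2\ell)$, with $\ell=R_k/(8L)$,
over which $F$ has $N$ sheets of distortion $K_{k+1}$. Operations in one tile
do not affect the sheets over another, so we can treat the tiles in turn.

Write the linear parts of the sheets in polar form as $A_i=P_iU_i$. Here $U_i$
is orthogonal, and $P_i$ is symmetric with eigenvalues in
$[1/K_{k+1},K_{k+1}]$. Let $n:=\lceil Ck^2\rceil$ and $E_i:=P_i^{-1/n}-I$. For
a suitable constant $C$ we have
\[
\|E_i\|\leq(2K_*)^{1/n}-1\leq k^{-2}/C_0 .
\]
Apply Lemma~\ref{straight} $n$ times, with $\epsilon=k^{-2}$, $K=K_k$ and
$r=r_k$, in the cubes $Q(a,8^{-u}\ell)$ for $u=0,\dots,n-1$. After $u$
applications the linear parts over $Q(a,2\cdot8^{-u}\ell)$ are
$P_i^{1-u/n}U_i$. These still have distortion at most $K_{k+1}$, so the next
application is allowed. After $n$ applications they are orthogonal, and we
apply Lemma~\ref{separate} in $Q(a,8^{-n}\ell)$.

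Since $R_k/r_k=2^{k^3}$, we can choose $k_0$ so that, for all $k\geq k_0$,
\[
r_k\geq L\qquad\text{and}\qquad 8^{-n}\ell\geq32N\lambda r_k .
\]
Then \eqref{setting} holds at every step. At the end of the stage the map is
$(K_k,r_k)$-good, and its image misses a cube of radius $2r_k$ in every tile
except possibly the central one.

During stage $j$ each vertex stays in its tile or does not move. So the stages
after stage $k$ move each vertex by at most $\sum_{j<k}R_j\leq r_k$ in the
$\infty$-norm, and holes of radius $r_k$ survive. Every cube of radius $R_k$
contains a non-central tile. Thus the final map satisfies \eqref{g1} and
\eqref{g2}, and has the required holes for $k_0\leq k\leq k_1$.

Now let $G$ be any graph as in the theorem. Exhaust it by finite subgraphs
$G_n$, and let $F_n$ be the map constructed for $G_n$ with $k_1=k_0+n$. If
$k\geq k_0$ and $f(x)\in Q(0,R_k/4)$, then $x$ is not moved at stage $k$ or at
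any earlier stage. So $F_n(x)$ is bounded in $n$ for each $x$, and a
subsequence of $(F_n)$ converges pointwise to some $F$. The bounds \eqref{g1}
and \eqref{g2} pass to the limit, because cubes are open. Given $k\geq k_0$
and a cube of radius $R_k$, the centres of the holes that it contains converge
along a further subsequence. The limiting cube of radius $r_k$ misses $F(V)$.
\end{proof}

\section{Completing the embedding}\label{sec:embed}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $L$ and $k_0$ from Theorem~\ref{perf}, and $q_0$ from
Theorem~\ref{avoid}. Call $z\in\Z^d$ \df{poor} if the block $bz+[0,b)^d$
contains fewer than $2^dL$ open sites. Choose the integer $b$ so that this has
probability at most $q_0$. Different sites are poor independently, so almost
surely the conclusion of Theorem~\ref{avoid} holds with poor sites in place of
closed ones. This event does not depend on $G$. Assume that it occurs.

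Given $G$, let $F$ be the map of Theorem~\ref{perf}, and let $\Psi$ be the map
of Theorem~\ref{avoid} for $S=F(V)$. Let $\phi(x)$ be a site nearest to
$\Psi(F(x))$. Then $\phi(x)$ is never poor, and
$\|\phi(x)-\phi(y)\|_\infty\leq2L+1$ for every edge $xy$. The image under $F$
of a fibre of $\phi$ has $\infty$-diameter at most $2$, so the fibre has at
most $2^dL$ vertices. Send the vertices of $\phi^{-1}(z)$ to distinct open
sites in the block of $z$. This is an embedding in the open set of
$\Z^d_{[M']}$ for any $M'\geq(2L+2)b$.
\end{proof}

To apply the theorem we need bounds on dimension. We use the following known
results, in which clusters and diameters refer to the graph metric.
\begin{enumerate}
\item[(A)] For each $w$, the finite graphs of treewidth at most $w$ have
$2$-colourings whose $2$-clusters have diameter bounded in terms of $w$
\cite{BBEGLPS}.
\item[(B)] Finite string graphs, that is, intersection graphs of connected
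subgraphs of planar graphs, have $3$-colourings whose $2$-clusters have
diameter bounded by an absolute constant.
\end{enumerate}
Statement (B) holds because string graphs are quasi-isometric to planar graphs
with universal constants \cite{CCTZ,Davies}, and the class of planar graphs
has asymptotic dimension $2$ \cite{BBEGLPS}. It is needed only for
Corollary~\ref{classes}(ii).

\begin{lemma}\label{dims}
Let $f$ be an embedding of $G$ in $\Z^d_{[M]}$. If all finite subgraphs of $G$
have treewidth at most $w$, then $f$ has dimension at most $1$, with a
constant depending only on $d$ and $w$. If $G$ is planar, then $f$ has
dimension at most $2$, with a constant depending only on $d$.
\end{lemma}

\begin{proof}
By compactness of the space of colourings we may assume that $G$ is finite.
Fix $s>0$. For each $z\in\Z^d$, call the components of the subgraph induced on
$f^{-1}(sz+[0,2s]^d)$ \df{regions}. Each region has $\rho_f$-diameter at most
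$2\sqrt d\,s$, and each vertex lies in at least one and at most $3^d$ regions.
Any path whose image has diameter at most $s$ lies within a region.

Let $I$ be the intersection graph of the regions. Given a tree-decomposition
of $G$ of width $w$, replace each bag by the set of regions that meet it.
Since regions are connected, this is a tree-decomposition of $I$, of width
less than $3^d(w+1)$. If instead $G$ is planar, then $I$ is a string graph. So
(A) or (B) gives a colouring of $I$, with two or three colours respectively,
whose $2$-clusters have diameter at most some constant $D_0$.

Choose a region $A(x)$ containing each vertex $x$, and give $x$ its colour. If
$\rho_f(x,y)\leq s$ then some region contains both $x$ and $y$, so $A(x)$ and
$A(y)$ are at distance at most $2$ in $I$. Hence, if $x$ and $y$ are in the
same $s$-cluster, then $A(x)$ and $A(y)$ are in the same $2$-cluster of $I$.
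It follows that $\rho_f(x,y)\leq2\sqrt d\,(D_0+1)s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
Combine Theorem~\ref{main} with the case $w=1$ of Lemma~\ref{dims}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Since $p>0$ is arbitrary in Theorem~\ref{main}, it suffices in each case to
find an embedding of dimension at most $d-1$. In case (i), the finite
subgraphs of $G$ have bounded treewidth by the grid theorem \cite{RS}. So (i)
and (ii) follow from Lemma~\ref{dims}.

For (iii), let $f_0$ be the embedding of $T$, and let $f$ be its product with
the identity of $\Z^{d-2}$. Then $\rho_f$ lies between the maximum and the sum
of $\rho_{f_0}$ and the Euclidean metric of $\Z^{d-2}$. Dimension is
bi-Lipschitz invariant, and is subadditive under products \cite{LS}. So $f$
has dimension at most $1+(d-2)$.

For (iv), let $f$ be any embedding in $\Z^d_{[M]}$. Suppose that
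$\rho_f(x,y)\leq u$ for a positive integer $u$, and that $x$ and $y$ are at
graph distance at least $3un$. A path from $x$ to $y$ that attains
$\rho_f(x,y)$ contains vertices at graph distances $0,3u,\dots,3un$ from $x$.
The balls of radius $u$ about these are disjoint, and their images lie within
$\infty$-distance $(M+1)u$ of $f(x)$. Since $f$ is injective,
\[
(n+1)cu^d\leq\bigl(2(M+1)u+1\bigr)^d ,
\]
so $n$ is bounded. Thus the graph metric is at most a constant times $\rho_f$.
The reverse inequality holds because $f$ is Lipschitz, so the two metrics have
the same dimension.
\end{proof}

\section{Avoiding the closed sites}\label{sec:avoid}

It remains to prove Theorem~\ref{avoid}. We sort the closed sites into
isolated groups of increasing size, by a method that goes back to G\'acs
\cite{Gacs}; see also \cite{DRS}. In this section $\|\cdot\|$ is the
$\infty$-norm, and all distances refer to it.

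\begin{proof}[Proof of Theorem~\ref{avoid}]
Increasing $k_0$ weakens the condition on $S$, so we may assume that $k_0$ is
large. Put $s_k:=r_{k+1}/100$. Let $Y_{k_0}$ be the set of closed sites, and
define
\[
Y_{k+1}:=\bigl\{y\in Y_k:\ r_k/10<\|y-y'\|\leq s_k
\text{ for some }y'\in Y_k\bigr\}.
\]
The event $y\in Y_k$ depends only on the sites within distance
$\sum_{j<k}s_j\leq r_k/50$ of $y$. So the events $y\in Y_k$ and $y'\in Y_k$
are independent when $\|y-y'\|>r_k/10$. Writing $q_k$ for their common
probability, we obtain $q_{k+1}\leq r_{k+1}^d\,q_k^2$. Since
$\sum_k2^{-k}\log r_{k+1}<\infty$, it follows that
\[
q_k\leq(Cq_{k_0})^{2^{k-k_0}}
\]
for some $C=C(d,k_0)$. Take $q_0:=1/(2C)$. By the Borel--Cantelli lemma,
almost surely
\begin{equation}\label{far}
Y_k\cap Q(0,r_{k+1})=\emptyset\quad\text{for all sufficiently large }k .
\end{equation}
The rest of the argument is deterministic, and assumes only \eqref{far}.

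By \eqref{far}, every closed site belongs to $X_k:=Y_k\setminus Y_{k+1}$ for
some $k$. Two points of $X_k$ are at distance either at most $r_k/10$ or more
than $s_k$. Let $Z_k$ be a maximal subset of $X_k$ whose points are more than
$r_k/10$ apart. Then they are more than $s_k$ apart, and every point of $X_k$
is within $r_k/10$ of $Z_k$.

Let $S$ be $k_0$-perforated, and fix $k_1\geq k_0$. Starting from the identity
$\Psi_{k_1+1}$, we define $\Psi_k:=\psi_k\circ\Psi_{k+1}$ for
$k=k_1,\dots,k_0$. Each $\psi_k$ will differ from the identity by a
$k^{-2}$-Lipschitz map, so every $\Psi_k$ will be a $2$-bi-Lipschitz
homeomorphism of $\R^d$.

Suppose that $\Psi_{k+1}$ has been defined, and let $z\in Z_k$. The cube of
radius $R_k$ centred at $\Psi_{k+1}^{-1}(z)$ contains a cube $Q(u,r_k)$ that
misses $S$. Put $w_z:=z-\Psi_{k+1}(u)$. Then $\|w_z\|\leq2R_k$, and
$Q(z-w_z,r_k/2)$ misses $\Psi_{k+1}(S)$. Let $\chi$ equal $1$ on $[0,s_k/4]$
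and $0$ on $[s_k/2,\infty)$, and be affine in between. Define
\[
\psi_k(y):=y+\sum_{z\in Z_k}\chi(\|y-z\|)\,w_z .
\]
The terms of the sum have disjoint supports, so the sum is Lipschitz with
constant at most $8R_k/s_k\leq k^{-2}$. Since $2R_k+r_k\leq s_k/4$, the
bijection $\psi_k$ translates $Q(z-w_z,r_k/2)$ onto $Q(z,r_k/2)$. Therefore
$Q(z,r_k/2)$ misses $\Psi_k(S)$.

The subsequent maps move each point by at most $\sum_{j<k}2R_j\leq r_k/10$.
Hence $\Psi_{k_0}(S)$ is at distance at least $3r_k/10\geq1$ from $X_k$, for
every $k$ with $k_0\leq k\leq k_1$.

Finally let $k_1\to\infty$. By \eqref{far}, we have $\psi_k(0)=0$ for all $k$
beyond a threshold that does not depend on $k_1$, so $\Psi_{k_0}(0)$ stays
bounded. By the Arzel\`a--Ascoli theorem, the maps $\Psi_{k_0}$ converge
pointwise along a subsequence. The limit $\Psi$ is $2$-bi-Lipschitz, and
$\Psi(S)$ is at distance at least $1$ from every closed site.
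\end{proof}

\end{document}
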